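\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\IE}{\textsc{Interval Editing}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\far}{W_{\mathrm{far}}}
\DeclareMathOperator{\first}{\mathsf{first}}
\DeclareMathOperator{\last}{\mathsf{last}}
\DeclareMathOperator{\lev}{\mathsf{lev}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\op}{\mathsf{op}}
\DeclareMathOperator{\cl}{\mathsf{cl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Polynomial kernel for editing to interval graphs}
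\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \IE{} problem asks whether a given graph can be turned into an interval graph by inserting and deleting at most $k$ edges in total. We show that it has a polynomial kernel with respect to $k$. The kernel is deterministic and has $\Oh(k^{25})$ vertices.
\end{abstract}

\section{Introduction}

A \emph{kernel} for a parameterized problem is a polynomial-time algorithm that replaces an instance with parameter $k$ by an equivalent one whose size is bounded in terms of $k$ alone. The kernel is \emph{polynomial} if this bound is. The book of Fomin et al.~\cite{book} gives an account of the area.

Many polynomial kernels are obtained by \emph{protrusion replacement}~\cite{meta,planarF}: one locates a large, well-structured part of the instance and substitutes a simpler part that behaves in the same way. Classically, this part is attached to the rest of the graph by few vertices, and dense graphs need not have such parts. Bo\.zyk and Pilipczuk~\cite{BP} showed how to overcome this obstacle when hitting immersions in tournaments. Their protrusions are intervals of a vertex ordering obtained by sorting by degrees. The interface of such an interval is large, but nearly all of it is \emph{generic}, that is, dictated by the ordering. Their key step is to find, using Simon Factorization~\cite{Simon}, a run of $\Theta(k)$ consecutive intervals, each having the same signature as their union. A solution of size $k$ must miss one of the intervals, and this interval can then stand in for the whole run.

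Interval graphs are another dense class governed by a linear order, and modification to interval graphs is a classic topic of parameterized complexity. Kaplan, Shamir, and Tarjan~\cite{KST} asked whether \textsc{Interval Completion}, where edges may only be inserted, is fixed-parameter tractable. Villanger et al.~\cite{VHPT} proved that it is, and Bliznets et al.~\cite{BFPP} gave a subexponential algorithm. Fixed-parameter algorithms for deleting vertices and for deleting edges are due to Cao and Marx~\cite{CM} and to Cao~\cite{Cao}, respectively.

Kernels took longer to find. Bessy and Perez~\cite{BessyPerez} gave a polynomial kernel for completion to \emph{proper} interval graphs, and Agrawal et al.~\cite{AMSZ} gave one for \textsc{Interval Vertex Deletion}. The long-standing question about \textsc{Interval Completion} was answered very recently by Sheng, Bai, and Xiao~\cite{SBX}, who showed that it has a polynomial kernel too. This is the closest earlier result to ours. To the best of our knowledge, the question has remained open when insertions and deletions are both allowed; see the survey of Crespelle et al.~\cite{survey} for background. Here we settle it by carrying the approach of~\cite{BP} over to interval graphs.

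\subparagraph*{Our contribution.}
We study the following problem, which is NP-complete~\cite{BBD}.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\IE{}\\[2pt]
\textbf{Input:} A graph $G$ and a nonnegative integer $k$.\\
\textbf{Parameter:} $k$\\
\textbf{Output:} Can one obtain an interval graph from $G$ by changing the adjacency of at most $k$ pairs of vertices?}}
\end{center}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that transforms any instance $(G,k)$ of \IE{} into an equivalent instance $(G',k')$ with $k'\leq k$ and $|V(G')|=\Oh(k^{25})$.
\end{theorem}

In particular, exhaustive search on the kernel solves \IE{} in time $2^{\Oh(k\log k)}+n^{\Oh(1)}$.

The proof does not use the kernels mentioned above. Apart from two standard reduction rules, it consists of the following steps.
\begin{itemize}
\item Given a clique $Q$ that survives in every solution, we sort the vertices by their number of neighbors in $Q$. An interval of this ordering is called a \emph{zone}, and its \emph{signature} records whether it can be drawn on one side of $Q$ or needs both sides. If the ordering has many levels, then we find a run of zones having the same signature as their union. Every solution misses a zone in each half of the run, and this lets us simplify the middle. This is the key step of~\cite{BP}. As only two signatures matter, a pigeonhole argument takes the place of Simon Factorization.
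\item If the first step does not apply and the instance is still large, then we find a long \emph{protrusion}: an induced interval subgraph that communicates with the rest of the graph only through its first and last maximal clique.
\item We show that a solution needs the middle of a protrusion only as a place to cut the graph and to insert foreign vertices. Few cuts serve all such purposes. Away from them we can add an edge without changing the answer. Repeated additions create twins, which can be deleted.
\end{itemize}

The main difficulty is in the last step. A protrusion may contain intervals of all lengths, so no part of it has a generic interface. A solution could detach a few vertices, slide them along a long interval to a distant place, displace other vertices there, and so on. Such cascades might reach any place in the protrusion. We prove that they never help: every solution can be \emph{straightened}, at no extra cost, so that it respects the original left-to-right order within each of three regions. To this end we apply isotonic regression~\cite{Ayer} to the solution and round the result with a single random threshold, in the spirit of threshold rounding for labeling problems~\cite{KT}.

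We have not tried to optimize the exponent, and it would be interesting to know how far it can be lowered. Straightening may trade insertions for deletions, so our proof also leaves open the variant with a separate budget for each of the two operations.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. By $N(v)$ and $N[v]$ we denote the open and the closed neighborhood of~$v$. For a set $F$ of pairs of vertices, $G\sd F$ is the graph obtained from $G$ by changing the adjacency of these pairs. We call $F$ a \emph{solution} if $|F|\leq k$ and $G\sd F$ is an interval graph. A vertex is \emph{touched} if it belongs to a pair of $F$. Throughout we assume that $k\geq 1$.

\subparagraph*{Drawings and models.}
A \emph{drawing} $I$ of $G$ assigns to every vertex $v$ a closed interval $I_v$ of the real line. Intervals are bounded unless stated otherwise, and all finite endpoints are distinct; when modifying a drawing we tacitly perturb endpoints to keep them so. The \emph{cost} of $I$ is the number of \emph{wrong} pairs, that is, edges with disjoint intervals and non-edges with intersecting intervals. A drawing of cost $0$ is a \emph{model}. Thus $(G,k)$ is a yes-instance if and only if $G$ has a drawing of cost at most $k$. We often identify a vertex with its interval. For a fixed model we write $v^-$ and $v^+$ for the left and the right endpoint of $v$, and $u\prec v$ if $u^+<v^-$.

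A model is \emph{$(A,B)$-anchored} if the intervals of $A$ are unbounded to the left and those of $B$ are unbounded to the right. The following fact is standard; cf.~\cite{BFPP}.

\begin{lemma}\label{lem:anchored}
Given $G$ and $A,B\subseteq V(G)$, one can in polynomial time find an $(A,B)$-anchored model of $G$ or conclude that there is none.
\end{lemma}
\begin{proof}
We may assume that $A$ and $B$ are cliques. Add a universal vertex $z$, then vertices $a$ and $b$ with neighborhoods $A\cup\{z\}$ and $B\cup\{z\}$, and finally a pendant neighbor to each of $a$ and $b$. An anchored model of $G$ yields a model of the new graph. Conversely, in a model of the new graph, $a$ and $b$ contain different endpoints of $z$, say the left and the right one. Then $A$ can be extended to the left and $B$ to the right without creating intersections within $V(G)$. So it suffices to run the recognition algorithm of~\cite{BL}, which finds a model whenever one exists.
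\end{proof}

A model orders the maximal cliques into a \emph{clique path} $K_1,\ldots,K_m$, where $K_i$ is the set of vertices containing a point $c_i$ and $c_1<\ldots<c_m$. Let $\first(v)$ and $\last(v)$ be the least and the greatest $i$ with $v\in K_i$. Between $c_i$ and $c_{i+1}$ there is a nonempty sequence of right endpoints followed by a nonempty sequence of left endpoints. Let $x_i$ be the vertex that ends last among those with $\last(\cdot)=i$, and let $y_i$ be the vertex that starts first among those with $\first(\cdot)=i$. Then
\begin{equation}\label{eq:cliques}
K_i\cap K_j=N[x_i]\cap N[y_j]\qquad\text{for all }i\leq j.
\end{equation}

\subparagraph*{Basic reductions.}
A set of vertices is \emph{rich} if it contains $k+1$ pairwise disjoint non-edges. In a clique path, the non-edges $x_hy_{h+1}$ form vertex-disjoint paths. Hence the ends of any $2k+2$ of them form a rich set.

\begin{observation}\label{obs:rich}
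If $N(u)\cap N(v)$ is rich, then $u$ and $v$ are adjacent in $G\sd F$ for every solution $F$.
\end{observation}
\begin{proof}
Interval graphs have no induced $4$-cycles. So otherwise, for each of the $k+1$ non-edges $xy$, the set $F$ contains one of the pairs $xy,ux,uy,vx,vy$. This gives $|F|>k$.
\end{proof}

A nonempty clique $Q$ is \emph{robust} if the set of vertices outside $Q$ adjacent to all of $Q$ is rich. By Observation~\ref{obs:rich}, no solution edits a pair inside a robust clique. We use two standard rules; for the second one see e.g.~\cite{BPP}.
\begin{description}[nosep]
\item[Rule 1.] If $uv$ is a non-edge and $N(u)\cap N(v)$ is rich, add $uv$ and decrease $k$ by one.
\item[Rule 2.] If $2k+2$ vertices have the same closed neighborhood, delete one of them.
\end{description}
Rule 1 is safe by Observation~\ref{obs:rich}. For Rule 2, a solution for the smaller graph leaves one of the remaining $2k+1$ twins untouched, and the deleted vertex can copy its interval.

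\subparagraph*{Isotonic regression.}
The next lemma collects classic properties of isotonic regression~\cite{Ayer} in the form that we need. A derivation is given in Appendix~\ref{app:isotonic}.

\begin{lemma}\label{lem:isotonic}
Fix a model on a vertex set $D$ and let $\mathcal E$ be the sequence of its endpoints, from left to right. There are non-increasing functions $p_A\colon\mathcal E\to[0,1]$, for $A\subseteq D$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item If $A\subseteq A'$, then $p_A\leq p_{A'}$.
\item Give \emph{charge} $1-p_A(v^-)$ to $v^-$ for each $v\in A$, charge $-p_A(v^+)$ to $v^+$ for each $v\notin A$, and charge $0$ to the other endpoints. Then every prefix of $\mathcal E$ has total charge at most $0$. Equality holds if the prefix is all of $\mathcal E$, or if $p_A$ strictly decreases right after it.
\end{enumerate}
\end{lemma}

Consequently, a contiguous segment of $\mathcal E$ has nonnegative charge if $p_A$ strictly decreases right after it, and nonpositive charge if $p_A$ strictly decreases right before it.

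\section{Straightening drawings}\label{sec:straight}

In this section we show that a drawing gains nothing by changing the order of an interval subgraph that is attached only at its two ends. We first solve a relaxed problem in which inserted edges are free.

\subparagraph*{Rounding labelings.}
Fix a model on a vertex set $D$ and an integer $t\geq 0$. A \emph{labeling} is a pair of functions $l,r\colon D\to\{0,\ldots,t\}$ with $l\leq r$. It is \emph{monotone} if $u\prec v$ implies $l(u)\leq l(v)$ and $r(u)\leq r(v)$. An ordered pair $(u,v)$ is \emph{broken} if $u$ and $v$ are adjacent and $r(u)<l(v)$. A family of functions $\varphi_v\colon\{0,\ldots,t\}\to\mathbb R$, for $v\in D$, is \emph{Monge} if $\varphi_u-\varphi_v$ is non-decreasing whenever $u\prec v$.

\begin{lemma}\label{lem:rounding}
For every labeling $(l,r)$ there is a random monotone labeling $(l',r')$ such that:
\begin{enumerate}[label=(\roman*),nosep]
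\item for every Monge family, $\mathbb E\sum_v\varphi_v(r'(v))\leq\sum_v\varphi_v(r(v))$, and likewise for $l'$ and $l$;
\item the expected number of broken pairs of $(l',r')$ is at most the number of broken pairs of $(l,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j<t$ let $R_j$ and $L_j$ be the functions of Lemma~\ref{lem:isotonic} for the sets $\{v\mid r(v)\leq j\}$ and $\{v\mid l(v)\leq j\}$, and put $R_t=L_t=1$. Both are non-decreasing in $j$, and $R_j\leq L_j$. Choose $\theta\in(0,1)$ uniformly at random, and for an endpoint $e$ let
\[f(e)=\min\{j\mid\theta<R_j(e)\}\qquad\text{and}\qquad g(e)=\min\{j\mid\theta<L_j(e)\}.\]
Then $f$ and $g$ are non-decreasing and $g\leq f$. Let $r'(v)$ be the element of $[f(v^-),f(v^+)]$ closest to $r(v)$, and let $l'(v)$ be the element of $[g(v^-),g(v^+)]$ closest to $l(v)$. This is a monotone labeling.

For (i), fix $j<t$ and consider the charges for $R_j$. If $r(v)\leq j$, then $r'(v)>j$ with probability $1-R_j(v^-)$. If $r(v)>j$, then $r'(v)\leq j$ with probability $R_j(v^+)$. So the expected change of $\sum_v\varphi_v(r(v))$ is the sum, over all $j$ and $v$, of the charge of the endpoints of $v$ multiplied by $\delta_{v,j}=\varphi_v(j+1)-\varphi_v(j)$. Prefixes have nonpositive charge and the total is $0$, so the positive charge can be fractionally matched with the negative charge in such a way that the negative one always comes first. If $u^+$ is matched with $v^-$, then $u\prec v$, hence $\delta_{v,j}-\delta_{u,j}\leq 0$. This proves (i) for $r$, and the proof for $l$ is the same.

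For (ii), call a pair $(u,v)$ \emph{new} if it is broken after the rounding but not before, and \emph{repaired} if the opposite holds. A new pair satisfies $r'(u)<r(u)$ or $l'(v)>l(v)$; we say that it is of the first or the second kind, respectively. We pay for each kind with repaired pairs. Note that $g(v^-)\leq f(u^+)$ for all adjacent $u,v$.

\smallskip
\emph{First kind.} Fix $v$. For an endpoint $e$ with $v^-<e<v^+$, let $j_v(e)$ be the greatest $j<l(v)$ with $R_j(e)>L_j(v^+)$, or $-\infty$ if there is none. This is non-increasing in $e$, so $\Sigma_j=\{e\mid j_v(e)=j\}$ is a segment for each $j\geq 0$. If $\Sigma_j$ is nonempty, then the endpoint $e'$ following it satisfies $R_j(e')\leq L_j(v^+)$, also when $e'=v^+$. So $R_j$ strictly decreases right after $\Sigma_j$, and therefore
\begin{equation}\label{eq:first}
\sum_{u^+\in\Sigma_j,\ r(u)>j}R_j(u^+)\ \leq\sum_{a^-\in\Sigma_j,\ r(a)\leq j}\bigl(1-R_j(a^-)\bigr).
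\end{equation}

Suppose $(u,v)$ is new and of the first kind, and let $h=r'(u)=f(u^+)$. As $l'(v)>h\geq g(v^-)$, we have $l'(v)=\min(l(v),g(v^+))$. Hence $h<l(v)$ and $R_h(v^+)\leq L_h(v^+)\leq\theta<R_h(u^+)$. It follows that $v^-<u^+<v^+$, that $j=j_v(u^+)\geq h$, and that $\theta<R_j(u^+)$. Also $r(u)\geq l(v)>j$. So the left sides of~\eqref{eq:first}, summed over $j$, bound the expected number of such pairs $(u,v)$.

Now take $a$ from the right side of~\eqref{eq:first}. The pair $(a,v)$ was broken, and its term is the probability of the event
\[E_1(a,v)\colon\quad\theta\geq R_j(a^-),\qquad\text{where }j=j_v(a^-).\]
In this event the pair is repaired. Indeed, $h=f(a^-)$ is greater than $j$. So either $h\geq l(v)$, or $\theta<R_h(a^-)\leq L_h(v^+)$ by the maximality of $j$, which gives $g(v^+)\leq h$. Since also $g(v^-)\leq h$, in both cases $l'(v)\leq h\leq r'(a)$.

\smallskip
\emph{Second kind.} Fix $u$. For $u^-<e<u^+$ let $i_u(e)$ be the least $i$ with $r(u)\leq i<t$ and $R_i(u^-)>L_i(e)$, or $+\infty$ if there is none. As before, $\Sigma'_i=\{e\mid i_u(e)=i\}$ is a segment, and if it is nonempty, then $L_i$ strictly decreases right before it. Therefore
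\begin{equation}\label{eq:second}
\sum_{v^-\in\Sigma'_i,\ l(v)\leq i}\bigl(1-L_i(v^-)\bigr)\ \leq\sum_{b^+\in\Sigma'_i,\ l(b)>i}L_i(b^+).
\end{equation}
Suppose $(u,v)$ is new and of the second kind, and let $h=l'(v)-1=g(v^-)-1$. Then $r'(u)=\max(r(u),f(u^-))\leq h$, so $L_h(v^-)\leq\theta<R_h(u^-)\leq L_h(u^-)$. Thus $u^-<v^-<u^+$, and $i=i_u(v^-)$ satisfies $l(v)\leq r(u)\leq i\leq h$ and $\theta\geq L_i(v^-)$. So the left sides of~\eqref{eq:second} bound the expected number of such pairs. For $b$ from the right side, the pair $(u,b)$ was broken, and its term is the probability of
\[E_2(u,b)\colon\quad\theta<L_i(b^+),\qquad\text{where }i=i_u(b^+).\]
In this event $h=g(b^+)$ is at most $i$. So either $h\leq r(u)$, or $\theta\geq L_{h-1}(b^+)\geq R_{h-1}(u^-)$ by the minimality of $i$, which gives $f(u^-)\geq h$. Since also $f(u^+)\geq h$, we get $r'(u)\geq h\geq l'(b)$, and the pair is repaired.

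\smallskip
It remains to check that no repair is used twice. Suppose that both $E_1(a,b)$ and $E_2(a,b)$ are defined, with indices $j$ and $i$. These are, respectively, the greatest and the least $h$ satisfying $r(a)\leq h<l(b)$ and $R_h(a^-)>L_h(b^+)$. Hence $L_i(b^+)\leq L_j(b^+)<R_j(a^-)$, and the two events are disjoint. So in expectation there are at least as many repaired pairs as new ones.
\end{proof}

\subparagraph*{From labelings to drawings.}
We now account for inserted edges as well.

\begin{lemma}\label{lem:straighten}
Let $I$ be a drawing of $G$ and let $p<q$ be points that are not endpoints. Let $D,T^-,T^+$ be disjoint sets of vertices, and let $\prec$ come from a model $J$ of $G[D\cup T^-\cup T^+]$. Suppose that:
\begin{enumerate}[label=(\alph*),nosep]
\item in $I$, the vertices of $D$ lie inside $(p,q)$, those of $T^-$ contain $p$ but not $q$, and those of $T^+$ contain $q$ but not $p$;
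\item if $u\prec v$, then $u\notin T^+$ and $v\notin T^-$;
\item a vertex outside $D\cup T^-\cup T^+$ with an endpoint in $(p,q)$ has no neighbor in $D$.
\end{enumerate}
Then, by moving within $(p,q)$ only endpoints that lie in $(p,q)$, one can obtain a drawing of no greater cost in which $u$ lies entirely to the left of $v$ for all $u,v\in D$ with $u\prec v$.
\end{lemma}

\begin{proof}
Call the vertices outside $X=D\cup T^-\cup T^+$ \emph{foreign}; they will not move. Their endpoints divide $(p,q)$ into \emph{cells}, numbered $0,\ldots,t$ from the left. Let $\op(i)$ and $\cl(i)$ count the foreign left and right endpoints, respectively, between $p$ and cell $i$.

Consider labelings of $X$ with $l=0$ on $T^-$ and $r=t$ on $T^+$. Such a labeling assigns a cell to each movable endpoint. It therefore determines the number $\rho_v$ of wrong pairs formed by $v\in X$ and a foreign vertex. By (c), for $v\in D$ this number is $\op(r(v))-\cl(l(v))$ plus a constant. For any $v$, raising $r(v)$ from $i$ to $h$ increases $\rho_v$ by at most $\op(h)-\op(i)$. Call $(u,v)$ a \emph{clash} if $u\prec v$, $r(u)>l(v)$, and $u,v$ are not both in $D$. Define
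\[\Phi(l,r)=\sum_{v\in X}\rho_v+\#\text{broken pairs}+\#\text{clashes}.\]
In the labeling given by $I$, all broken pairs and all clashes are wrong pairs of $I$; for clashes this is because $u$ contains $p$ or $v$ contains $q$. So its value of $\Phi$ is at most the number of wrong pairs of $I$ with a vertex in $X$.

Choose a labeling that minimizes $\Phi$ and, subject to this, minimizes the \emph{length} $\sum_{v\in D}(r(v)-l(v))$. We may choose it monotone on $D$. Indeed, fix the labels on $T^-\cup T^+$. Apart from broken pairs inside $D$, the terms of $\Phi$ that depend on $l(v)$, for $v\in D$, are $-\cl(l(v))$ and one indicator for each $z\in T^-$. This indicator is $[r(z)<l(v)]$ if $z$ is adjacent to $v$, and $[r(z)>l(v)]$ if $z\prec v$. Since $z\prec u\prec v$ implies $z\prec v$, these terms form a Monge family. Symmetrically, so do the terms that depend on $r(v)$, and trivially so do the terms of the length. Thus Lemma~\ref{lem:rounding}, applied to $D$, increases neither $\Phi$ nor the length in expectation. Every outcome of positive probability then minimizes $\Phi$, and one of them also minimizes the length.

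\begin{claim}\label{cl:ordered}
If $u,v\in D$ and $u\prec v$, then $r(u)\leq l(v)$.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose not. Fix $u$ for which this fails, and among the offending $v\in D$ take the one with the greatest $v^-$, where endpoints refer to $J$. Put $i=l(v)$ and $h=r(u)$. By monotonicity, $l(u)\leq i<h\leq r(v)$.

Raising $l(v)$ by one decreases the length, so it increases $\Phi$. Only broken pairs can cause this, hence $v$ has a neighbor $w\in D\cup T^-$ with $r(w)=i$. By monotonicity or by (b), we do not have $u\prec w$. Hence $J_w$ contains $v^-$.

Lowering $r(u)$ to $i$ also increases $\Phi$. This means that $|A|>\op(h)-\op(i)+|B|$, where
\[A=\{x\in N(u)\cap X\mid i<l(x)\leq h\},\qquad B=\{x\in T^+\mid u\prec x,\ i\leq l(x)<h\}.\]
Now raise $r(w)$ from $i$ to $h$ instead. No $x\in A$ satisfies $x\prec v$, again by monotonicity or by (b). So $J_x$ contains $v^-$, and $(w,x)$ is a broken pair that gets repaired. Any new clash $(w,x)$ has $x^->v^-$ and $i\leq l(x)<h$. Then $u\prec x$, so $x\notin D$ by the choice of $v$, and thus $x\in B$. Altogether $\Phi$ changes by at most $\op(h)-\op(i)+|B|-|A|<0$, a contradiction.
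\end{proof}

Put every movable endpoint in its cell, and order the endpoints within each cell as in $J$. An edge inside $X$ is then wrong only if it is broken. A non-edge with $u\prec v$ is drawn with $u$ to the left of $v$ unless $r(u)>l(v)$, and by Claim~\ref{cl:ordered} this happens only for clashes. So at most $\Phi(l,r)$ wrong pairs have a vertex in $X$, and the lemma follows.
\end{proof}

\subparagraph*{Cuts.}
We also need a version with a single place of insertion. Consider a model of a graph, together with disjoint sets of vertices $S^-,S^+$ such that $u\prec v$ implies $u\notin S^+$ and $v\notin S^-$. A \emph{cut} is a partition $(A,P,B)$ of the vertices with $S^-\cap B=S^+\cap A=\emptyset$. For an integer $s\geq 0$, its \emph{$s$-value} is $s|P|$ plus the number of edges between $A$ and $B$. The minimum $s$-value can be computed by a maximum flow algorithm. A cut is \emph{tidy} if there are no $u\in P\cup B$ and $v\in A\cup P$ with $u\prec v$.

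\begin{lemma}\label{lem:cuts}
For every $s$, some cut of minimum $s$-value is tidy.
\end{lemma}
\begin{proof}
Among the cuts of minimum $s$-value, minimize $|P|$ and then maximize $|A|$.

Suppose first that $u\prec v$ for some $u\in B$ and $v\in A$. Let $e$ be the leftmost right endpoint in $B$, and let $A'\neq\emptyset$ consist of those $a\in A$ with $a^->e$. For $a\in A'$, let $\alpha(a)$ count the vertices of $A$ containing $[e,a^-]$, and let $\beta(a)$ count the vertices of $B$ containing $a^-$. If $\alpha(a)<\beta(a)$ for all $a\in A'$, then moving $A'$ to $B$ decreases the value. So $\alpha(a)\geq\beta(a)$ for some $a\in A'$. Move to $A$ all $b\in B$ with $b\prec a$. Each of them has at least $\alpha(a)$ neighbors in $A$ and at most $\beta(a)$ neighbors that stay in $B$. So the value does not increase while $|A|$ does, a contradiction.

Suppose next that $u\prec v$ with $u\in P$ and $v\in A\cup P$. By the choice of the cut, $u$ has more than $s$ neighbors in $B$, and if $v\in P$, then $v$ has a neighbor in $A$. So there is $w\in A\cap N[v]$, and $w^+>u^+$. A neighbor of $u$ in $B$ starts before $w^+$, and by the previous paragraph it does not end before $w^-$. Hence $w$ has more than $s$ neighbors in $B$, and moving $w$ to $P$ decreases the value, a contradiction. The case of $u\in B$ and $v\in P$ is symmetric.
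\end{proof}

\section{Replacing zones}\label{sec:zones}

Let $Q$ be a nonempty clique of a graph $G$. The \emph{level} of a vertex is $\lev(v)=|N[v]\cap Q|$. We write $V_{\leq\lambda}$ and $V_{>\lambda}$ for the sets of vertices of level at most $\lambda$ and greater than $\lambda$. A number $\lambda<|Q|$ is \emph{occupied} if it is the level of some vertex. The aim of this section is to simplify $G$ whenever a robust clique has many occupied levels.

Suppose that $G$ has a model, and fix a point $c$ common to all intervals of $Q$. A vertex of level below $|Q|$ avoids $c$, so it is a \emph{left} or a \emph{right} vertex. Its level is the number of intervals of $Q$ containing its \emph{inner} endpoint, the one closer to $c$. For $0\leq\lambda<|Q|$, the points covered by more than $\lambda$ intervals of $Q$ form an interval $C_\lambda\ni c$. This gives the following.

\begin{observation}\label{obs:levels}
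A vertex meets $C_\lambda$ if and only if it belongs to $V_{>\lambda}$. Suppose that $u,v\in V_{\leq\lambda}$ are on the same side and the inner endpoint of $v$ is closer to $c$ than that of $u$, as is the case when $\lev(u)<\lev(v)$. Then every neighbor of $u$ in $V_{>\lambda}$ is adjacent to $v$ and contains the end of $C_\lambda$ on this side.
\end{observation}

\subparagraph*{Zones and signatures.}
For integers $-1\leq\alpha<\beta<|Q|$, the \emph{zone} $(\alpha,\beta]$ is this range of levels, identified with the set $V_{>\alpha}\cap V_{\leq\beta}$. Its \emph{torso} $G\langle\alpha,\beta\rangle$ is obtained from $G[V_{>\alpha}]$ by making $V_{>\beta}$ a clique. This does not change the level of any remaining vertex.

A model of $G$ yields a model of the torso: delete $V_{\leq\alpha}$ and extend all of $V_{>\beta}$ over $C_\beta$. The vertices of the zone keep their sides. In the same way, a model of the torso of a zone yields a model of the torso of any subzone.

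\begin{definition}
A zone $(\alpha,\beta]$ has \emph{signature $1$} if its torso has an $(\emptyset,V_{>\beta})$-anchored model. It has \emph{signature $2$} if its torso is an interval graph but has no such model.
\end{definition}

If a zone has signature $2$, then in every model of its torso it has both a left and a right vertex. Two consecutive zones of this kind allow us to glue models that were found independently.

\begin{lemma}\label{lem:gluing}
Let $Q$ be a clique of a graph $H$, and suppose that the zones $(\alpha,\lambda]$ and $(\lambda,\beta]$ have signature~$2$. If $H\langle-1,\beta\rangle$ and $H[V_{>\alpha}]$ are interval graphs, then so is $H$.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be models of these two graphs, respectively. Let $a$ and $b$ be the innermost left and the innermost right vertex of $V_{\leq\lambda}$ in $I$. Both lie in $(\alpha,\lambda]$. Put $A=N(a)\cap V_{>\lambda}$ and $B=N(b)\cap V_{>\lambda}$. By Observation~\ref{obs:levels}, these are all the neighbors in $V_{>\lambda}$ of the left and of the right vertices of $V_{\leq\lambda}$, respectively. So it suffices to find an $(A,B)$-anchored model of $H[V_{>\lambda}]$, because it can be substituted for the part of $I$ over $C_\lambda$.

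If $a$ and $b$ are on different sides in $J$, then the part of $J$ over $C_\lambda$ gives such a model, up to reflection. Otherwise $A$ and $B$ are comparable. Reflecting $I$ and $J$ if necessary, assume that $B\subseteq A$ and that $a$ is a left vertex in $J$. Restrict $J$ to $V_{>\lambda}$; then $A$ can be extended to the left.

Consider $w\in B$. In $I$ it meets both $a$ and $b$, so it contains $C_\lambda$, and thus it is adjacent in $H$ to all of $(\lambda,\beta]$. In $J$ this zone has a right vertex, so it includes the vertex of $V_{>\lambda}$ that starts last. As $w$ meets that vertex, it can be extended to the right without creating intersections.
\end{proof}

For zones of signature $1$ we have to control the edges going to lower levels. For a zone $Z=(\alpha,\delta]$, let $W$ be the set of vertices of $V_{>\alpha}$ with a neighbor in $V_{\leq\alpha}$, and let $\far$ consist of those vertices of $W\cap V_{>\delta}$ that have no neighbor in $Z$. Put
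\[W^\circ=\begin{cases}W\cap Z&\text{if }|\far|>k,\\ W\setminus\far&\text{otherwise.}\end{cases}\]
We call $Z$ \emph{plain} if its torso has a $(W^\circ,V_{>\delta})$-anchored model.

\begin{definition}
A subzone $Z^\star$ of a zone $Z$ is \emph{padded by $Z$} if one of the following holds.
\begin{enumerate}[label=(P\arabic*),nosep]
\item $Z$ is plain, and has at least $3k+1$ occupied levels below $Z^\star$ and at least $3k+1$ above $Z^\star$.
\item $Z$ has signature $2$, and each of its two parts below and above $Z^\star$ is a union of $6k+2$ consecutive zones of signature $2$.
\end{enumerate}
\end{definition}

The next lemma is our counterpart of the argument with runs of equal signatures in~\cite{BP}.

\begin{lemma}\label{lem:exchange}
Let $G$ and $G'$ be graphs on the same vertex set with a common robust clique $Q$. Let $Z^\star=(\alpha^\star,\delta^\star]$, and suppose that the sets $Z^\star$ and $V_{>\alpha^\star}$ are the same in both graphs. Suppose also that the graphs differ only on pairs inside $V_{>\alpha^\star}$ that have a vertex in $Z^\star$, and that $Z^\star$ is padded by a zone $Z$ in $G'$. If $(G,k)$ is a yes-instance, then so is $(G',k)$.
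\end{lemma}

\begin{proof}
Vertices outside $Z^\star$ have the same level in $G$ and in $G'$. Let $F$ be a solution for $G$ and let $H=G\sd F$; then $Q$ is a clique of $H$. Call an integer \emph{dirty} if it lies between $\lev_G(v)$ and $\lev_H(v)$, inclusive, for some touched $v$, and \emph{clean} otherwise. A pair of $F$ changes the level of at most one vertex, by one. So at most $3k$ integers are dirty. If $\lambda$ is clean, then the sets of vertices of level less than, equal to, and greater than $\lambda$ are the same in $G$ and in $H$, and the second set is untouched.

\smallskip
\emph{Case (P2).} Group the zones of the two runs into consecutive pairs. We find a clean pair with union $(\alpha,\beta]$ below $Z^\star$ and a clean pair with union $(\gamma,\delta]$ above $Z^\star$. Obtain $F'$ from $F$ by dropping all pairs inside $V_{>\beta}$ that have a vertex in $(\beta,\gamma]$, and let $H'=G'\sd F'$. In $H'$, the vertices of $(\alpha,\delta]$ have their levels from $G'$ and all the others have their levels from $H$. Hence
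\[H'\langle-1,\beta\rangle=H\langle-1,\beta\rangle,\qquad H'\langle\alpha,\delta\rangle=G'\langle\alpha,\delta\rangle,\qquad H'[V_{>\gamma}]=H[V_{>\gamma}].\]
All three are interval graphs, and the four chosen zones have signature $2$ in $H'$. Lemma~\ref{lem:gluing} applied to $H'[V_{>\alpha}]$ and the upper pair shows that $H'[V_{>\alpha}]$ is an interval graph. Applied to $H'$ and the lower pair, it then shows that $H'$ is one.

\smallskip
\emph{Case (P1).} Let $Z=(\alpha,\delta]$, let $W,\far,W^\circ$ refer to $G'$, and let $J$ be a model witnessing that $Z$ is plain. Choose clean occupied levels $\lambda$ and $\mu$ of $Z$, below and above $Z^\star$. For $\tau\in\{\lambda,\mu\}$ let $a_\tau$ be the vertex of level $\tau$ that ends last in $J$, and let $B_\tau=N(a_\tau)\cap V_{>\tau}$. This set is the same in $G$, $G'$, and $H$. From $J$ we read that $B_\lambda\cap V_{>\mu}\subseteq B_\mu$, and that
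\begin{equation}\label{eq:boundary}
B_\lambda\text{ contains every vertex of }V_{>\lambda}\text{ that is in }W^\circ\text{ or has a $G'$-neighbor in }(\alpha,\lambda].
\end{equation}

Let $I$ be a model of $H$ in which $a_\lambda$ is a left vertex. From now on, sides and the intervals $C_\tau$ refer to $I$. The innermost left vertex of $V_{\leq\lambda}$ has level $\lambda$, so it is untouched. Therefore every $H$-neighbor in $V_{>\lambda}$ of a left vertex of $V_{\leq\lambda}$ lies in $B_\lambda$.

Let $Y$ be the set of vertices of $V_{>\lambda}$ joined to a right vertex of $V_{\leq\lambda}$ by an edge of both $G'$ and $H$. We have $Y\subseteq V_{>\mu}$. Indeed, as $W\cap Z\subseteq W^\circ$, a vertex of $Y$ in $(\lambda,\mu]$ would lie in $B_\lambda$ by~\eqref{eq:boundary}. It would then meet both a left and a right vertex, and so have level $|Q|$ in $H$.

We claim that $H[V_{>\mu}]$ has a $(B_\mu,Y)$-anchored model. If $a_\mu$ is a left vertex, then the part of $I$ over $C_\mu$ gives one. So suppose that $a_\mu$ is a right vertex. By Observation~\ref{obs:levels}, every vertex of $V_{>\mu}$ with an $H$-neighbor in $V_{\leq\alpha}$ is adjacent to $a_\lambda$ or to $a_\mu$, where $V_{\leq\alpha}$ is taken in $G'$. Thus $F$ deletes all edges between $\far$ and $V_{\leq\alpha}$. It follows that $|\far|\leq k$ and $W^\circ=W\setminus\far$. Every vertex of $Y$ is adjacent to $a_\mu$, so it is not in $\far$, and~\eqref{eq:boundary} gives $Y\subseteq B_\lambda$. Hence the vertices of $Y$ contain the left end of $C_\mu$, while those of $B_\mu$ contain its right end. The reflected part of $I$ over $C_\mu$ proves the claim.

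Now place the following pieces from left to right, joining the intervals of the vertices shared by consecutive pieces:
\begin{itemize}[nosep]
\item the part of $I$ to the left of $C_\lambda$, restricted to $V_{\leq\lambda}\cup B_\lambda$;
\item the part of $J$ between the right endpoints of $a_\lambda$ and $a_\mu$, restricted to $V_{>\lambda}$;
\item the anchored model of $H[V_{>\mu}]$;
\item the part of $I$ to the right of $C_\lambda$, restricted to $V_{\leq\lambda}\cup Y$.
\end{itemize}
The shared sets are $B_\lambda$, $B_\mu$, and $Y$. Pairs inside $V_{>\mu}$ are drawn as in $H$. So are pairs with a vertex in $V_{\leq\lambda}$, except that some inserted edges may disappear. On all these pairs $G$ and $G'$ agree. The remaining pairs are drawn as in $G'$. So we have a drawing of $G'$ of cost at most $|F|$.
\end{proof}

\subparagraph*{Tall cliques.}
Put $n_1=(k+2)(6k+6)$ and $\omega=(3k+1)((12k+5)n_1+1)$, so that $\omega=\Oh(k^4)$. A clique is \emph{tall} if it is robust and has at least $\omega$ occupied levels. To \emph{simplify} $(G,k)$ means either to conclude correctly that it is a no-instance, or to find an equivalent instance $(G',k)$ where $G'$ arises from $G$ by adding at least one edge.

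\begin{lemma}\label{lem:tall}
Given a tall clique $Q$, one can simplify $(G,k)$ in polynomial time.
\end{lemma}
\begin{proof}
We first show that a yes-instance has a padded zone with at least three occupied levels. Let $F$ be a solution and $H=G\sd F$. As at most $3k$ levels are dirty, there is a clean zone with $(12k+5)n_1$ occupied levels. Its torso is the same in $G$ and $H$, so it is an interval graph. Divide this zone into $12k+5$ zones with $n_1$ occupied levels each. If all have signature $2$, then so does their union, and the middle one satisfies (P2).

Otherwise one of them, say $Z_1=(\alpha_1,\delta_1]$, has signature $1$. For each vertex $v\in V_{>\alpha_1}$ with a neighbor in $V_{\leq\alpha_1}$, let $s(v)$ be the least level in $N[v]\cap Z_1$, or $\infty$ if this set is empty. Let $M$ consist of $k+1$ such vertices with the greatest values of $s$, or of all of them if there are fewer. Mark the values $s(v)$ for $v\in M$, and the level of a vertex $z\in Z_1$ of least level. By the choice of $n_1$, there is a subzone $Z=(\alpha,\delta]$ of $Z_1$ with $6k+5$ occupied levels and no marked level. We show that $Z$ is plain, so that its three middle occupied levels satisfy (P1).

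Let $W'$ be the set of vertices of $V_{>\alpha}$ with a neighbor in $(\alpha_1,\alpha]$. The anchored model for $Z_1$ yields a $(W',V_{>\delta})$-anchored model of the torso of $Z$. So it suffices to prove $W^\circ\subseteq W'$. Suppose $v\in W^\circ\setminus W'$. Then $s(v)$ is defined and lies in $(\alpha,\delta]$. As it is unmarked, $M$ consists of $k+1$ vertices with $s>\delta$. They all belong to $\far$, hence $W^\circ=W\cap Z$ and $v\in Z$. Now $v$ and $z$ are untouched and non-adjacent, and $v$ has a neighbor in $V_{\leq\alpha_1}$. By Observation~\ref{obs:levels}, $v$ and $z$ are on different sides in a model of $H$. Some vertex of $M$ keeps a neighbor in $V_{\leq\alpha_1}$ in $H$, so it is adjacent to $v$ or to $z$. This contradicts $s>\delta$ on $M$.

By Lemma~\ref{lem:anchored}, signatures and plainness of all zones can be computed in polynomial time, and (P2) can be tested by dynamic programming. So we either answer no, or find a zone $Z^\star=(\alpha^\star,\delta^\star]$ with at least three occupied levels that is padded by a zone $Z$. Take a model of the torso of $Z$; in case (P1) take one that witnesses plainness. There are $u,u'\in Z^\star$ on the same side with $\lev(u)<\lev(u')$. Extend $u$ up to the inner endpoint of $u'$, and let $G'$ be $G$ together with the resulting new edges.

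There is at least one new edge, and all of them join $u$ to vertices of $V_{>\alpha^\star}$. Only the level of $u$ changes, and it becomes $\lev(u')$. Moreover, $Z^\star$ is still padded by $Z$. In case (P1), the sets $W$ and $\far$ do not change, since the vertices of $\far$ start after $u'$ ends, and the model stays anchored. In case (P2), the torso of $Z$ stays an interval graph and the torsos of the zones in the two runs do not change. So Lemma~\ref{lem:exchange} applies in both directions.
\end{proof}

\section{Finding protrusions}\label{sec:finding}

\begin{definition}
A \emph{protrusion} of \emph{length} $m$ is a set $\Pi\subseteq V(G)$ together with a model of $G[\Pi]$ whose clique path is $K_1,\ldots,K_m$, such that every vertex of $\Pi$ with a neighbor outside $\Pi$ belongs to $K_1\cup K_m$.
\end{definition}

We use the following constants:
\begin{align*}
\omega'&=\omega+2k+2, & \kappa&=12k+1, & n_0&=2\kappa+\kappa(k+2)(k+1)+2,\\
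m_1&=2\kappa+2+(2\omega'+1)(n_0+1), & m_2&=(2\omega'+1)(3m_1+1)+2, & m_3&=(4k+1)(m_2+1).
\end{align*}
Thus $m_1=\Oh(k^7)$, $m_2=\Oh(k^{11})$, and $m_3=\Oh(k^{12})$. The previous section will be applied through the following observation.

\begin{observation}\label{obs:tall}
Let $K_1,\ldots,K_m$ be a clique path of an induced subgraph of $G$. If $\last$ takes more than $\omega'$ values on $K_i$, then $K_i\cap K_{i+2k+2}$ is tall in $G$. Symmetrically, if $\first$ takes more than $\omega'$ values on $K_i$, then $K_{i-2k-2}\cap K_i$ is tall.
\end{observation}
\begin{proof}
The non-edges $x_hy_{h+1}$ for $i\leq h<i+2k+2$ show that $Q=K_i\cap K_{i+2k+2}$ is robust. On $Q$, the function $\last$ takes at least $\omega$ values $h<m$, and the corresponding vertices $y_{h+1}$ have distinct levels below $|Q|$.
\end{proof}

\begin{lemma}\label{lem:finding}
Suppose that Rule 1 does not apply to $(G,k)$ and that no set of the form $N[x]\cap N[y]$ is a tall clique. There is a polynomial-time algorithm that finds a protrusion of length at least $m_1$ whenever there is a solution $F$ such that $G\sd F$ has at least $m_3$ maximal cliques.
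\end{lemma}

\begin{proof}
The algorithm tries all sets $A,B$ of the form $N[x]\cap N[y]$ and all vertices $z\notin A\cup B$. For each choice it considers two candidates:
\begin{itemize}[nosep]
\item the union of $A\cup B$ and the component of $G-(A\cup B)$ containing $z$, provided that it has an $(A,B)$-anchored model;
\item the union of $U=N(z)\cap(A\cup B)$ and all those components of $G-(A\cup B)$ that are interval graphs and in which every vertex has neighborhood exactly $U$ in $A\cup B$, provided that $U$ is a clique.
\end{itemize}
Both candidates are protrusions. We show that one of them is long for a suitable choice.

Fix a clique path $K_1,K_2,\ldots$ of $H=G\sd F$. On touched vertices, $\first$ and $\last$ take at most $4k$ values. So there is a range $[a,b]$ of $m_2$ indices that avoids these values. A touched vertex in $K_a\cup\ldots\cup K_b$ belongs to all these cliques. The vertices $x_h,y_h$ for $h\in[a,b]$ are untouched, so any two such touched vertices have a rich common neighborhood in $G$, and by Rule 1 they are adjacent in $G$. Therefore $G$ and $H$ agree on $K_a\cup\ldots\cup K_b$. Moreover,~\eqref{eq:cliques} holds with neighborhoods in $G$ for all indices in $[a,b]$. In particular, $K_a,\ldots,K_b$ are maximal cliques of $G$, and the algorithm tries $A=K_a$ and $B=K_b$.

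By Observation~\ref{obs:tall}, at most $2\omega'$ indices strictly between $a$ and $b$ are values of $\first$ or $\last$ on $A\cup B$. So there is a range $\Gamma$ of $3m_1$ indices strictly between $a$ and $b$ that avoids them. The set $K_h\cap(A\cup B)$ is the same for all $h\in\Gamma$; call it $U$.

The vertices $v$ with $a<\first(v)\leq\last(v)<b$ are untouched, so they form a union of components of $G-(A\cup B)$. These components occupy disjoint ranges of indices, and the ranges cover $\Gamma$, as the vertices $y_h$ show. If one component covers at least $m_1$ indices of $\Gamma$, then it gives a first candidate of length at least $m_1$. Otherwise, the components whose ranges lie inside $\Gamma$ cover at least $m_1$ indices. All their vertices have neighborhood $U$ in $A\cup B$, so they give a second candidate of length at least $m_1$.
\end{proof}

\section{Replacing protrusions}\label{sec:replacing}

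Throughout this section, $\Pi$ is a protrusion with clique path $K_1,\ldots,K_m$, where $m\geq m_1$. If $\last$ takes more than $\omega'$ values on $K_{\kappa+1}$, or $\first$ takes more than $\omega'$ values on $K_{m-\kappa}$, then we simplify the instance using Observation~\ref{obs:tall} and Lemma~\ref{lem:tall}. So assume otherwise. Then there is a range
\[\Gamma=[e+1,e+n_0]\subseteq[\kappa+2,m-\kappa-1]\]
that avoids all these values. It follows that for all $a\leq\kappa+1$ and $b\geq m-\kappa$, no vertex of $K_a\cup K_b$ has $\first$ or $\last$ in $\Gamma$.

The $\kappa$ pairs $(i,j)=(e+h,\,e+n_0+1-h)$, for $1\leq h\leq\kappa$, are called \emph{windows}. For a window let
\[U=K_i\cap K_j,\qquad X=(K_i\cup\ldots\cup K_j)\setminus U,\qquad S^-=K_i\setminus U,\qquad S^+=K_j\setminus U.\]
For $0\leq s\leq k+1$, let $\val_G(i,j,s)$ be the minimum $s$-value of a cut of $G[X]$ with respect to $S^-$ and $S^+$, or $k+1$ if this minimum is greater than $k$.

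An index $g$ is \emph{central} if $i<g$ and $g+1<j$ for all windows $(i,j)$. For such $g$, let $G_g$ be $G$ with the edge $x_gy_{g+1}$ added. A model of $G_g[\Pi]$ is obtained by swapping the consecutive endpoints $x_g^+$ and $y_{g+1}^-$. We define $\val_{G_g}$ using the same sets $X,S^-,S^+$.

\begin{lemma}\label{lem:central}
One can find in polynomial time a central index $g$ with $\val_{G_g}=\val_G$.
\end{lemma}
\begin{proof}
We can try all $g$, so it suffices to prove existence. Adding an edge does not decrease any value. For every window and every $s$ with $\val_G(i,j,s)\leq k$, fix a tidy cut $(A,P,B)$ of minimum $s$-value, using Lemma~\ref{lem:cuts}. Its value changes in $G_g$ only if $x_g\in A$ and $y_{g+1}\in B$. If this happens for $g_1<\ldots<g_d$, then by tidiness $y_{g_1+1}$ is adjacent to each of $x_{g_2},\ldots,x_{g_d}$, so $d\leq k+1$. Thus at most $\kappa(k+2)(k+1)$ indices are excluded, while the number of central indices is $n_0-2\kappa-1=\kappa(k+2)(k+1)+1$.
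\end{proof}

\begin{lemma}\label{lem:replacing}
If $g$ is central and $\val_{G_g}=\val_G$, then $(G,k)$ and $(G_g,k)$ are equivalent.
\end{lemma}

\begin{proof}
Let $G_1,G_2$ be these two graphs in either order, and let $J_1,J_2$ be their models on $\Pi$. In both models the vertices containing $c_h$ are those of $K_h$. The symbols $\first$, $\last$, $x_h$, $y_h$ keep their meaning from $G$. In both models, $\last(u)<\first(v)$ implies $u\prec v$, with the possible exception of the pair $x_gy_{g+1}$. Given a drawing of $G_1$ of cost at most $k$, we construct such a drawing of $G_2$.

A \emph{wall} for an index $h$ in a drawing is a point, not an endpoint, such that the vertices of $\Pi$ containing it are exactly those of $K_h$.

\begin{claim}\label{cl:walls}
In a drawing of $G_1$ of cost at most $k$, all but at most $12k$ indices in $[2,m-1]\setminus\{g,g+1\}$ have a wall.
\end{claim}
\begin{proof}[Proof of the claim]
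Let $F$ be the set of wrong pairs. For all but at most $12k$ of these indices $h$, no touched vertex of $\Pi$ has $\first$ or $\last$ in $\{h-1,h,h+1\}$. Then any two touched vertices of $K_h$ have the common neighbors $x_{h-1}$ and $y_{h+1}$, which are untouched and non-adjacent. As $G_1\sd F$ has no induced $4$-cycle, $K_h$ is a clique in it. So the intervals of $K_h$ have a common point that is not an endpoint. Any vertex of $\Pi$ containing this point meets the untouched vertices $x_h$ and $y_h$, so it belongs to $K_h$.
\end{proof}

\emph{Straightening.} By Claim~\ref{cl:walls}, there are walls $p$ and $q$ for some $a\in[2,\kappa+1]$ and $b\in[m-\kappa,m-1]$. Reflecting the drawing if necessary, assume $p<q$. Let
\[D=\{v\in\Pi\mid a<\first(v)\leq\last(v)<b\}.\]
All neighbors of $D$ lie in $D\cup K_a\cup K_b$. The points $p$ and $q$ divide the line into three open \emph{regions}, and each vertex of $D$ lies inside one of them. Orient the middle region from left to right and the other two from right to left. Thus the left region starts at $p$, the middle one runs from $p$ to $q$, and the right one ends at $q$. Within a region, the words \emph{before} and \emph{after} refer to its orientation.

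Apply Lemma~\ref{lem:straighten} to each region in turn, with its orientation, with the vertices of $D$ inside it, and with the restriction of $J_1$. As $(T^-,T^+)$ take $(K_a,\emptyset)$ for the left region, $(K_a\setminus K_b,K_b\setminus K_a)$ for the middle one, and $(\emptyset,K_b)$ for the right one. An unbounded region is cut off beyond all endpoints. We obtain a drawing $I$ of $G_1$ of cost at most $k$ in which $p$ and $q$ are still walls. In $I$, if $u,v\in D$ lie in the same region and $u\prec v$ in $J_1$, then $u$ lies entirely before $v$.

By Claim~\ref{cl:walls} applied to $I$, there is a window $(i,j)$ such that $i$ and $j$ have walls $p_i$ and $p_j$. Let $U,X,S^-,S^+$ be its sets. By the choice of $\Gamma$ we have $X\subseteq D$. If the two walls are in the same region, then $p_i$ comes before $p_j$, because $x_i\prec y_j$.

Call the vertices outside $X\cup U$ \emph{external}. We take the walls provided by the proof of Claim~\ref{cl:walls}, so $x_i,x_j\in D$ are untouched. As they have no neighbors outside $\Pi$, no external vertex contains $p_i$ or $p_j$. Let $E^-$ and $E^+$ be the sets of external neighbors of $X$ with $\last<i$ and with $\first>j$, respectively. These are all the external neighbors of $X$. Within $X$, the set $E^-$ has neighbors only in $S^-$, and $E^+$ only in $S^+$.

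\begin{claim}\label{cl:generic}
No vertex of $E^-$ meets the region of $p_i$ after $p_i$. No vertex of $E^+$ meets the region of $p_j$ before $p_j$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $v\in E^-$. If $v\in D$, then $v\prec y_i$, and $y_i\in D$ contains $p_i$. So $v$ lies before $p_i$ or in another region. Otherwise $v\in K_a\setminus K_b$. Then $v$ misses the right region. It contains $p$, where the other two regions start, and it does not contain $p_i$. The second statement is symmetric.
\end{proof}

\emph{Reading off a cut.} If $p_i$ and $p_j$ are in the same region, let $Y$ be the set of external vertices that meet the segment between them, and let $s=\min(|Y|,k+1)$. By Claim~\ref{cl:generic}, there are no edges between $Y$ and $X$. If the walls are in different regions, let $Y=\emptyset$ and $s=k+1$. Let $d\leq k$ be the number of wrong pairs of $I$ that lie inside $X$ or join $X$ to $Y$. We claim that
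\begin{equation}\label{eq:value}
\val_{G_1}(i,j,s)\leq d.
\end{equation}
For $s=0$ this follows from the cut $(\emptyset,X,\emptyset)$. In general, a point $z$ between $p_i$ and $p_j$ defines a cut: $P$ consists of the vertices of $X$ containing $z$, while $A$ and $B$ consist of those lying entirely on the side of $z$ where $p_i$ and $p_j$ are, respectively. All edges between $A$ and $B$ are wrong in $I$. If the walls are in different regions, take $z\in\{p,q\}$, so that $P=\emptyset$. If $Y\neq\emptyset$, take a point $z$ covered by $Y$ that minimizes $|P|$; then each vertex of $Y$ forms at least $|P|$ wrong pairs with $X$. This proves~\eqref{eq:value}.

\emph{Redrawing.} By~\eqref{eq:value}, the equality of values, and Lemma~\ref{lem:cuts}, the graph $G_2[X]$ has a cut $(A,P,B)$ of $s$-value at most $d$ that is tidy in $J_2$. If $s=k+1$, then $P=\emptyset$. By tidiness, there is a point $\xi\in[c_i,c_j]$ such that in $J_2$ all vertices of $A\cup P$ start before $\xi$ and all vertices of $P\cup B$ end after $\xi$.

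Modify $I$ as follows. Erase the intervals of $X\setminus(S^-\cup S^+)$, the parts of the intervals of $S^-$ after $p_i$, and the parts of the intervals of $S^+$ before $p_j$. In a short endpoint-free segment directly after $p_i$, draw the part of $J_2$ over $[c_i,\xi]$ restricted to $A\cup P$, continuing the intervals of $S^-$. In such a segment directly before $p_j$, draw the part of $J_2$ over $[\xi,c_j]$ restricted to $P\cup B$, continuing into the intervals of $S^+$. Finally, join the two pieces of every vertex of $P$. Recall that if $P\neq\emptyset$, then the walls lie in one region and $|Y|=s$.

Let us count the wrong pairs with respect to $G_2$. Pairs with no vertex in $X$ are unchanged. Every vertex of $U$ contains both walls, so no pair between $U$ and $X$ is wrong. Inside $X$, the wrong pairs are the edges between $A$ and $B$. Between $X$ and $Y$ there are $s|P|$ wrong pairs. These two groups together have at most $d$ pairs. Lastly, between $X$ and the external vertices outside $Y$ no new intersection arises, and by Claim~\ref{cl:generic} no intersection representing an edge is lost. So the new cost is at most the cost of $I$.
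\end{proof}

\begin{corollary}\label{cor:protrusion}
Given a protrusion of length at least $m_1$, one can simplify $(G,k)$ in polynomial time.
\end{corollary}

We can now put the reductions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whenever $k=0$, we solve the instance by interval graph recognition. Otherwise we repeatedly perform the first applicable step among the following.
\begin{enumerate}[nosep]
\item Apply Rule 1 or Rule 2.
\item If some set $N[x]\cap N[y]$ is a tall clique, simplify the instance using Lemma~\ref{lem:tall}.
\item If the algorithm of Lemma~\ref{lem:finding} finds a protrusion of length at least $m_1$, simplify the instance using Corollary~\ref{cor:protrusion}.
\end{enumerate}
If the answer becomes known, we output an equivalent instance of constant size. Otherwise each step preserves the answer, does not increase $k$, and decreases the total number of vertices and non-edges. So the process ends in polynomial time.

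Suppose that no step applies and that $(G,k)$ has a solution $F$. By Lemma~\ref{lem:finding}, a clique path of $G\sd F$ has fewer than $m_3$ cliques. Untouched vertices with the same values of $\first$ and $\last$ have the same closed neighborhood in $G$. Since Rule 2 does not apply,
\[|V(G)|\leq 2k+(2k+1)m_3^2=\Oh(k^{25}).\]
So we output $(G,k)$ if it satisfies this bound, and a no-instance of constant size otherwise.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMSZ} A.~Agrawal, P.~Misra, S.~Saurabh, and M.~Zehavi. Interval Vertex Deletion admits a polynomial kernel. In \emph{SODA}, 2019.

\bibitem{Ayer} M.~Ayer, H.~D. Brunk, G.~M. Ewing, W.~T. Reid, and E.~Silverman. An empirical distribution function for sampling with incomplete information. \emph{Ann. Math. Statist.}, 26, 1955.

\bibitem{BPP} S.~Bessy, C.~Paul, and A.~Perez. Polynomial kernels for 3-leaf power graph modification problems. \emph{Discrete Appl. Math.}, 158, 2010.

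\bibitem{BessyPerez} S.~Bessy and A.~Perez. Polynomial kernels for Proper Interval Completion and related problems. \emph{Inf. Comput.}, 231, 2013. arXiv:1103.5599.

\bibitem{BFPP} I.~Bliznets, F.~V. Fomin, M.~Pilipczuk, and M.~Pilipczuk. A subexponential parameterized algorithm for Interval Completion. arXiv:1402.3473, 2014.

\bibitem{meta} H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and D.~M. Thilikos. (Meta) Kernelization. \emph{J. ACM}, 63, 2016.

\bibitem{BL} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. Syst. Sci.}, 13, 1976.

\bibitem{BP} \L.~Bo\.zyk and M.~Pilipczuk. Polynomial kernel for immersion hitting in tournaments. arXiv:2208.07789, 2022.

\bibitem{BBD} P.~Burzyn, F.~Bonomo, and G.~Dur\'an. NP-completeness results for edge modification problems. \emph{Discrete Appl. Math.}, 154, 2006.

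\bibitem{Cao} Y.~Cao. Linear recognition of almost interval graphs. In \emph{SODA}, 2016.

\bibitem{CM} Y.~Cao and D.~Marx. Interval deletion is fixed-parameter tractable. \emph{ACM Trans. Algorithms}, 11, 2015.

\bibitem{survey} C.~Crespelle, P.~G. Drange, F.~V. Fomin, and P.~A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. arXiv:2001.06867, 2020.

\bibitem{planarF} F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh. Planar $\mathcal F$-Deletion: Approximation, kernelization and optimal FPT algorithms. In \emph{FOCS}, 2012.

\bibitem{book} F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi. \emph{Kernelization: Theory of Parameterized Preprocessing}. Cambridge University Press, 2019.

\bibitem{KST} H.~Kaplan, R.~Shamir, and R.~E. Tarjan. Tractability of parameterized completion problems on chordal, strongly chordal, and proper interval graphs. \emph{SIAM J. Comput.}, 28, 1999.

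\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. \emph{J. ACM}, 49, 2002.

\bibitem{SBX} Z.~Sheng, T.~Bai, and M.~Xiao. Polynomial kernels for Interval Completion. arXiv:2610.10319, 2026.

\bibitem{Simon} I.~Simon. Factorization forests of finite height. \emph{Theor. Comput. Sci.}, 72, 1990.

\bibitem{VHPT} Y.~Villanger, P.~Heggernes, C.~Paul, and J.~A. Telle. Interval completion is fixed parameter tractable. \emph{SIAM J. Comput.}, 38, 2009.

\end{thebibliography}

\appendix
\section{Derivation of Lemma~\ref{lem:isotonic}}\label{app:isotonic}

Fix $A\subseteq D$. For $\theta\in[0,1]$, give \emph{$\theta$-weight} $1-\theta$ to $v^-$ for each $v\in A$, weight $-\theta$ to $v^+$ for each $v\notin A$, and weight $0$ to the other endpoints. Let $X_A(\theta)$ be the longest prefix of $\mathcal E$ among those of maximum total $\theta$-weight.

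Increasing the weights cannot shorten this prefix. Indeed, each of its suffixes has nonnegative weight, and this remains true after the increase. The weights do not decrease when $\theta$ decreases or when $A$ grows. So $X_A(\theta)$ is non-increasing in $\theta$ and non-decreasing in $A$.

\begin{proof}[Proof of Lemma~\ref{lem:isotonic}]
Let $p_A(e)$ be the supremum of those $\theta$ for which $e\in X_A(\theta)$, or $0$ if there are none. Then $p_A$ is non-increasing and (i) holds.

Divide $\mathcal E$ into maximal blocks on which $p_A$ is constant. Consider a block $B$ with value $\pi$, and let $X$ be the prefix preceding it. If $\pi<1$, then $X_A(\theta)=X$ for $\theta$ slightly greater than $\pi$, so by continuity $X$ has maximum $\pi$-weight. This also holds for $\pi=1$, as then $X$ is empty and no weight is positive. Likewise, if $\pi>0$, then $X_A(\theta)=X\cup B$ for $\theta$ slightly smaller than $\pi$, so $X\cup B$ has maximum $\pi$-weight. This also holds for $\pi=0$, as then $X\cup B=\mathcal E$ and no weight is negative.

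Hence $B$ has $\pi$-weight $0$, and each of its prefixes has $\pi$-weight at most $0$. On $B$, the charge equals the $\pi$-weight. Summing over the blocks gives (ii).
\end{proof}

\end{document}
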